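\documentclass[letterpaper]{amsart}
\usepackage{amssymb, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\normalfont(\arabic*)}

\title{Convex cocompact limit sets that are Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Julia set of Halley's method for $z^n-1$, $n\geq 3$, is quasiconformally equivalent to the limit set of a convex cocompact Kleinian group. Hence connected hyperbolic Julia sets and connected convex cocompact limit sets share infinitely many quasiconformal classes. More generally, the limit set of a convex cocompact book of $I$-bundles is quasiconformally equivalent to a Julia set if and only if it is topologically equivalent to one, and we decide when this happens by a finite criterion on the JSJ tree. On the other hand, a connected convex cocompact limit set other than the sphere is not quasiconformally equivalent to any Julia set if the manifold has an acylindrical piece that is not a handlebody.
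\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Rational maps and Kleinian groups produce the two classical families of conformally self-similar sets, namely Julia sets and limit sets. Sullivan's dictionary ties the two theories together and pairs hyperbolic rational maps with convex cocompact groups. A basic question is whether the two families of sets have members in common.

Two compact subsets of $\widehat\C$ are \textit{topologically equivalent} if an orientation-preserving homeomorphism of $\widehat\C$ maps one onto the other. They are \textit{quasiconformally equivalent} if the homeomorphism can be taken quasiconformal. In this sense the two families share Cantor sets, the circle, and the sphere. Lodge--Lyubich--Merenkov--Mukherjee \cite{LLMM} conjectured that there are no further connected examples.

The evidence came from Schottky sets, that is, complements of families of disjoint round disks. Bonk--Lyubich--Merenkov \cite{BLM} proved the conjecture for Sierpi\'nski carpet Julia sets of post-critically finite maps; see also \cite{Mer14,QYZ,Mer26}. Luo--Zhang \cite{LZ} proved it for the Apollonian gasket. Luo--Ntalampekos showed that a gasket Julia set can be locally equivalent to a limit set \cite{LN24}, and they determined which geometrically finite Julia sets are quasiconformally equivalent to Schottky sets \cite{LN26}.

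The conjecture was disproved by Luo--Mj--Mukherjee \cite{LMM}, who showed that $J(z^2-3/4)$ is quasiconformally equivalent to limit sets of certain groups on the Bers boundary. In these examples both dynamical systems have parabolic points. For hyperbolic maps and convex cocompact groups the question remained open. Ha\"issinsky--Luo \cite[\S 1.1]{HLuo} point out, with reference to \cite{LLM}, that infinitely many convex cocompact limit sets are homeomorphic to hyperbolic Julia sets. They note that \cite[Conjecture 1.14]{LMM} predicts these sets to be quasiconformally equivalent to hyperbolic Julia sets. To our knowledge, this was not known for any connected set other than a quasicircle.

We prove the prediction for all books of $I$-bundles. In their limit sets, unlike in Schottky sets, complementary components touch along Cantor sets. We also determine exactly which of these limit sets are Julia sets, with no assumption on the rational map, and we give an obstruction for manifolds that are not books.

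\subsection{Main results}
The theorems below are proved in Section \ref{section:proofs}. We begin with explicit examples. Halley's root-finding method for $z^n-1$ is the rational map
$$H_n(z)=z\,\frac{(n-1)z^n+(n+1)}{(n+1)z^n+(n-1)}.$$
Its critical points are the $n$-th roots of unity and they are fixed. So $H_n$ is hyperbolic and $J(H_n)$ is connected.

\begin{theorem}\label{theorem:halley}
Let $n\geq 3$ and let $\Gamma$ be a convex cocompact Kleinian group isomorphic to
$$\langle a_1,b_1,\dots,a_n,b_n \mid [a_1,b_1]=\dots=[a_n,b_n]\rangle.$$
Then $J(H_n)$ is quasiconformally equivalent to the limit set of $\Gamma$.
\end{theorem}

Such groups exist by Thurston's hyperbolization theorem, applied to a solid torus with $n$ thickened one-holed tori attached along parallel longitudinal annuli.

From now on $\Gamma$ is a convex cocompact Kleinian group whose limit set $\Lambda$ is connected and is neither a Jordan curve nor $\widehat\C$. We pass to a subgroup of finite index and assume that $\Gamma$ is torsion-free. Its Kleinian manifold splits canonically along annuli into solid tori, $I$-bundles, and acylindrical pieces. The limit sets of the corresponding subgroups are called \textit{bindings}, \textit{pages}, and \textit{rigid pieces}. They are the vertices of the \textit{JSJ tree} $T$. We call $\Lambda$ a \textit{book limit set} if there are no rigid pieces, that is, if the manifold is a generalized book of $I$-bundles in the sense of \cite{CMT}.

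\begin{theorem}\label{theorem:universality}
If the Julia set of a hyperbolic rational map is topologically equivalent to a book limit set, then the two sets are quasiconformally equivalent.
\end{theorem}

To say which book limit sets occur we use the \textit{contact complex} $\mathcal K$. Its vertices are the components of $\widehat\C\setminus\Lambda$. Each page is the common boundary of two components and gives an edge. The pages adjacent to a binding bound a polygon. The \textit{type} of an oriented edge is its orbit under the automorphism group of $\mathcal K$. If $b$ is a polygon containing the oriented edge $e=(U,V)$, then the \textit{label} of $b$ at $e$ is the sequence of types along the other path from $U$ to $V$ in the boundary of $b$.

A ray $P_0,b_0,P_1,b_1,\dots$ of pages and bindings in $T$ is \textit{alternating} if $b_{i-1}$ and $b_i$ have different labels at $P_i$ for all $i\geq1$; the orientation of $P_i$ does not matter. A binding is \textit{primitive} if no type-preserving graph map wraps the boundary of its polygon at least twice around that of a polygon, or folds it onto a single edge.

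\begin{theorem}\label{theorem:classification}
Let $\Lambda$ be a book limit set.
\begin{enumerate}
\item\label{class:hyp} $\Lambda$ is quasiconformally equivalent to the Julia set of a hyperbolic rational map if and only if $T$ has no alternating ray. In this case the map can be chosen so that it fixes all its critical points.
\item\label{class:all} $\Lambda$ is quasiconformally equivalent to the Julia set of a rational map if and only if $T$ has no alternating ray all of whose bindings are primitive. In this case the map can be chosen post-critically finite.
\end{enumerate}
Both statements remain true if ``quasiconformally'' is replaced by ``topologically''.
\end{theorem}

There are finitely many types and labels, so each condition says that a finite directed graph has no cycle. For example, attach a thickened surface with $p+q$ boundary curves to two solid tori along $p$ and $q$ longitudinal annuli, respectively. There is one type and there are two labels. For $(p,q)=(3,4)$ the limit set is equivalent to a Julia set, but not to a hyperbolic one. For $(p,q)=(3,5)$ it is not even topologically equivalent to a Julia set. Conditions of a similar nature appear in Stark's work on groups generated by torsion \cite{Stark}.

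Our last result concerns limit sets that are not books.

\begin{theorem}\label{theorem:rigid}
If $\Lambda$ is quasiconformally equivalent to the Julia set of a rational map, then every rigid piece is a Cantor set. Equivalently, every acylindrical piece of the manifold is a handlebody.
\end{theorem}

Theorems \ref{theorem:classification} and \ref{theorem:rigid} decide whether a connected convex cocompact limit set is quasiconformally a Julia set in all cases but one. We do not settle the case in which there are acylindrical pieces and all of them are handlebodies.

\subsection{Proof outline}
We build the rational map directly on $\Lambda$. A book limit set can be cut into tiles, each attached to the rest of $\Lambda$ at two points. If there is no alternating ray, we can write down a combinatorial rule for subdividing the tiles whose shift map is a branched covering. The main step, Proposition \ref{prop:realization}, carries out any such rule inside $\Lambda$ with bounded geometry. The shift is then locally quasisymmetric away from finitely many points, and Proposition \ref{prop:straightening} turns it into a rational map.

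The flexibility of surfaces with boundary that underlies the main step was discovered by Behrstock--Neumann \cite{BN}, and it was used to compare two groups in \cite{Malone,CM,HLuo}. Our subdivision rules are a planar version of the replacement systems of Belk--Forrest \cite{BF19}. The rule used for Theorem \ref{theorem:classification} \ref{class:hyp} is modeled on the blow-up of arcs of Pilgrim--Tan \cite{PT}.

Conversely, we show that rational dynamics on $\Lambda$ must preserve types. An alternating ray then forces infinitely many periodic Fatou components. For Theorem \ref{theorem:rigid} we show that on a rigid piece every local quasiconformal symmetry of $\Lambda$ agrees with a global one. This extends a theorem of Merenkov \cite{Mer14} on carpets.

\section{Preliminaries in quasiconformal geometry}

\subsection{Quasisymmetric maps}
We write $|x-y|$ for the chordal distance and $A\simeq B$ if $A/B$ lies between two positive constants. A homeomorphism $g$ is \textit{$\eta$-quasisymmetric} if $|x-y|\leq t|x-z|$ implies $|g(x)-g(y)|\leq\eta(t)|g(x)-g(z)|$, where $\eta$ is a homeomorphism of $[0,\infty)$. A space has \textit{bounded turning} if any two points $x,y$ lie in a continuum of diameter at most $C|x-y|$.

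By theorems of Ahlfors and Beurling--Ahlfors, a Jordan region is a quasidisk if and only if its boundary has bounded turning, and an orientation-preserving quasisymmetric map between the boundaries of two quasidisks extends to a quasiconformal map between them. Both statements are quantitative; see \cite{LV}. The next lemma is a special case of a theorem of V\"ais\"al\"a \cite{Vaisala}.

\begin{lemma}\label{lemma:gluing}
Let $X\subset\widehat\C$ be a non-degenerate continuum, $W$ be an open set, and $g\colon W\to\widehat\C$ be an orientation-preserving embedding that is $K$-quasiconformal on $W\setminus X$ and quasisymmetric on $W\cap X$. Then $g$ is quasiconformal.
\end{lemma}
\begin{proof}
Work in Euclidean coordinates near $x\in W\cap X$. Let $L(r)$ and $l(r)$ be the maximum and minimum of $u=|g-g(x)|$ on the circle of radius $r$ about $x$. By the metric definition of quasiconformality it suffices to bound $L(r)/l(r)$ uniformly for small $r$. All circles about $x$ of radius $s\in[r/2,2r]$ meet $X$, and there is $\rho>0$ such that $\rho/C\leq u\leq C\rho$ at the points of $X$ on these circles.

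Each circle with $s\geq r$ contains a point where $u\geq L(r)$. If $L(r)>2C\rho$, it therefore contains an arc disjoint from $X$ whose image crosses the annulus about $g(x)$ with radii $2C\rho$ and $L(r)$. Comparing the moduli of this family of arcs and of its image gives
$$\frac{\log 2}{2\pi}\leq\frac{2\pi K}{\log(L(r)/(2C\rho))}.$$
Thus $L(r)\leq C'\rho$. The circles with $s\leq r$ give $l(r)\geq\rho/C'$ in the same way.
\end{proof}

\subsection{Regular hierarchies}
A \textit{hierarchy} on a continuum $X$ is a sequence of finite covers by compact sets, the \textit{tiles of level} $n\geq0$, with the following properties. Each tile has two distinguished points, its \textit{terminals}. Distinct tiles of one level meet only in common terminals. The tiles of level $n+1$ subdivide those of level $n$. The hierarchy is \textit{regular} if there are $C\geq1$ and $a<1$ such that
\begin{enumerate}[label=\normalfont(R\arabic*)]
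\item\label{R1} $\diam\tau\leq C|x-y|$ for each tile $\tau$ with terminals $x,y$;
\item\label{R2} $\diam\tau\leq C\diam\tau'$ for intersecting tiles whose levels differ by at most $1$, and $\diam X\leq C\diam\tau$ for tiles of level $0$;
\item\label{R3} $\diam\tau'\leq Ca^k\diam\tau$ if $\tau'\subset\tau$ and their levels differ by $k$.
\end{enumerate}
For $x\neq y$ let $m(x,y)$ be the first level at which no tile containing $x$ meets a tile containing $y$. The following lemma is a version of results in \cite{BF23,BHM}.

\begin{lemma}\label{lemma:hierarchy}
Let $X,X'$ be continua of bounded turning with regular hierarchies. If a homeomorphism $g$ between subsets of $X$ and $X'$ is such that $m(g(x),g(y))-m(x,y)$ is constant, then $g$ is $\eta$-quasisymmetric. Here $\eta$ depends only on the regularity and bounded turning constants.
\end{lemma}
\begin{proof}
Let $d_n(x)$ be the largest diameter of a tile of level $n$ containing $x$. We claim that $|x-y|\simeq d_m(x)$ for $m=m(x,y)$. The upper bound follows from \ref{R2}.

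For the lower bound, let $E$ be a continuum containing $x,y$ and let $\tau\ni x$ be a tile of level $m$. Let $A$ be the union of $\tau$ and of the tiles of level $m$ that contain a terminal of $\tau$ lying in $E$. Then $y\notin A$. If none of these tiles had both terminals in $E$, then $E\cap A$ would be open and closed in $E$, which is impossible. So $\diam E\geq c\,d_m(x)$ by \ref{R1} and \ref{R2}, and bounded turning gives the claim.

By \ref{R2} and \ref{R3}, the ratio $|x-y|/|x-z|$ therefore lies between two functions of $k=m(x,y)-m(x,z)$ that tend to $0$ as $k\to+\infty$ and to $\infty$ as $k\to-\infty$. The same holds in $X'$, and $g$ preserves $k$.
\end{proof}

\section{Geometry of book limit sets}

\subsection{Bindings and pages}\label{section:jsj}
A \textit{component} will mean a component of $\widehat\C\setminus\Lambda$, unless we say otherwise. It is classical that $\Lambda$ has area zero and that the components are uniform quasidisks whose diameters tend to $0$. The group $\Gamma$ is a one-ended hyperbolic group with boundary $\Lambda$.

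We recall the results of Bowditch \cite{Bowditch}; see \cite[\S 2.3]{DT} for a summary and \cite{HLec} for the relation with the splitting of the manifold. The boundary $X$ of a one-ended hyperbolic group is a locally connected continuum without cut points. The \textit{valency} of $x\in X$, which is the number of ends of $X\setminus\{x\}$, is finite.

The tree $T$ depends only on the topology of $\Lambda$, the quotient $T/\Gamma$ is finite, and the vertex stabilizers are quasiconvex. Bindings are pairwise disjoint pairs of loxodromic fixed points, and they have finite degree in $T$. Each edge of $T$ joins a binding to a page or rigid piece containing it. Two pages or rigid pieces can meet only in a binding adjacent to both. A page is a Cantor set. It is the closure of a maximal infinite set of points of valency $2$ any two of which separate $\Lambda$. Separation gives it a cyclic order, whose jumps are the adjacent bindings.

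Until the end of Section \ref{section:dynamics}, $\Lambda$ is a book limit set. Then a binding $b$ has degree $k\geq3$, its points have valency $k$, and $\Lambda\setminus b$ has $k$ connected parts, one for each adjacent page. The other points of pages have valency $2$, and all remaining points have valency $1$.

\begin{lemma}\label{lemma:planar}
\leavevmode
\begin{enumerate}
\item The pages are the infinite sets of the form $\partial U\cap\partial V$, where $U\neq V$ are components. The page determines $\{U,V\}$.
\item Each point of a binding of degree $k$ lies on the boundaries of exactly $k$ components $U_1,\dots,U_k$. These are the same for the two points, with opposite cyclic orders. The adjacent pages are the sets $\partial U_i\cap\partial U_{i+1}$. A non-empty intersection of three boundaries is a binding.
\item For each component $U$, the vertices of $T$ contained in $\partial U$ form a non-empty subtree.
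\end{enumerate}
\end{lemma}
\begin{proof}
We use two facts of plane topology. A point on $k\geq2$ boundaries has valency at least $k$. Two points cut $\Lambda$ into $k\geq2$ parts if and only if they lie on exactly $k$ common boundaries. In that case cross-cuts in these $k$ components divide the sphere into $k$ lunes, each containing one part and meeting two of the $k$ components.

For a binding this gives $U_1,\dots,U_k$. For a page $P$ it shows that the points of valency $2$ in $P$ are exactly those in some $\partial U\cap\partial V$. If a binding is adjacent to $P$, then $U,V$ are among its components and meet the lune containing $P$, so they are consecutive. Conversely, if a binding meets $\partial U\cap\partial V$ and this set has a point outside the binding, then $U,V$ meet a common lune. So they are the components of an adjacent page. This proves (1) and (2).

If $\partial U$ contains two vertices of $T$, then it passes through every binding between them and enters the corresponding lunes. So it contains the geodesic joining them. It contains some vertex because every boundary surface of a book meets one of its $I$-bundles.
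\end{proof}

Thus $\mathcal K$ is obtained by gluing polygons along edges in the pattern of the tree $T$. For a type $t$, let $\bar t$ be the reversed type and let $L(t)$ be the finite set of labels at an edge of type $t$. Each label in $L(t)$ occurs on a dense set of jumps in every oriented page of type $t$, because the stabilizer of the oriented page acts minimally on it.

\subsection{Cuts and tiles}
In each $\Gamma$-orbit of pages choose a page and a loxodromic element of its stabilizer whose fixed points do not form a binding. The $\Gamma$-translates of these fixed points are called \textit{marked points}. They have valency $2$ and are dense in every page. They are needed only for Theorem \ref{theorem:classification} \ref{class:all}.

We order an oriented page $e=(U,V)$ by the positive orientation of $\partial U$, and we call $U$ and $V$ its left and right \textit{sides}. A \textit{cut} of $e$ is a jump or a marked point. A cut has a first and a last point, which coincide for a marked point. Marked points get the label $\bullet$. Each cut $\beta$ is contained in a unique pair of loxodromic fixed points, and the diameter of this pair is the \textit{size} $|\beta|$.

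For distinct points $x,y$ of the page, cross-cuts from $x$ to $y$ in $U$ and $V$ bound two closed lunes. Let $\tau_e[x,y]$ be the part of $\Lambda$ in the lune that contains the positive arc of $\partial U$ from $x$ to $y$. If $(x,y)$ is a jump, we call this set its \textit{gap}. If $x$ is the last point of a cut and $y$ is the first point of a cut, we call it a \textit{tile} of $e$ with terminals $x,y$. Its type is that of $e$. A tile remains connected when its terminals are removed. By Lemma \ref{lemma:planar} we have two ways of subdividing.
\begin{enumerate}[label=\normalfont(D\arabic*)]
\item\label{D1} Any $m$ cuts of $e$ in the interior of a tile of $e$ divide it into $m+1$ tiles of $e$ and the gaps of those cuts that are jumps.
\item\label{D2} The gap of a jump $(x,y)$ with label $(s_1,\dots,s_{k-1})$ consists, from left to right, of tiles of types $s_1,\dots,s_{k-1}$ with terminals $x,y$.
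\end{enumerate}
In both cases the parts meet only at points of the cuts.

\subsection{Uniform bounds}

\begin{lemma}\label{lemma:turning}
The set $\Lambda$ has bounded turning. There is $C\geq1$ such that for all $e,x,y$ one of $\tau_e[x,y]$ and $\tau_e[y,x]$ has diameter at most $C|x-y|$.
\end{lemma}
\begin{proof}
Take a shortest spherical arc between two points of $\Lambda$ and replace each maximal subarc in a component $U$ by an arc of $\partial U$ of comparable diameter. This proves the first claim. For the second, choose the two cross-cuts with diameter $O(|x-y|)$. Then one of the two lunes has diameter $O(|x-y|)$.
\end{proof}

\begin{lemma}\label{lemma:cuts}
There is $\delta\in(0,1)$ with the following properties.
\begin{enumerate}
\item\label{cuts:separation} If $x\neq y$ belong to cuts $\beta,\beta'$ of any pages, then $|x-y|\geq\delta\min\{|\beta|,|\beta'|\}$.
\item\label{cuts:jump} Each tile $\tau_e[x,y]$ has in its interior a jump of $e$ of size at least $\delta|x-y|$.
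\item\label{cuts:insert} For each $\ell$ there is $c_0\in(0,1)$ such that the following holds. Let $\beta$ be a cut of an oriented page of type $t$, let $0<r\leq|\beta|$, and let $m\leq2\ell$ labels in $L(t)\cup\{\bullet\}$ be given. Then there are cuts $\beta_1,\dots,\beta_m$ with these labels and with $|\beta_i|\geq c_0r$ that lie, in this order, in an interval of the page that starts at the last point of $\beta$ and has diameter less than $\delta r$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{cuts:separation} The axes in $\mathbb H^3$ associated with cuts project to finitely many closed geodesics. So there are finitely many $\Gamma$-orbits of pairs of distinct axes that come within distance $1$ of each other. Distinct axes in a discrete group share no endpoint. Hence they stay within distance $1$ only along segments of uniformly bounded length. If $|x-y|$ were much smaller than both sizes, there would be a very long such segment.

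\ref{cuts:jump} Otherwise there are pages $P_n$ and points $x_n,y_n\in P_n$ at distance $r_n>0$ that are joined by a finite sequence in $P_n$ with steps at most $r_n/n$. For large $n$ the sequence has a point $z_n$ at distance at least $r_n/3$ from both. The stabilizer of a page acts cocompactly on its triples. So some $\gamma_n\in\Gamma$ maps $P_n$ to one of finitely many pages and maps $(x_n,y_n,z_n)$ to a uniformly separated triple. Such a M\"obius map is $O(1/r_n)$-Lipschitz. In the limit we get a non-degenerate continuum in a page, which is impossible.

\ref{cuts:insert} Let $x$ be the last point of $\beta$ and let $x'$ be the other endpoint of its axis. Take a M\"obius map $M$ whose absolute value at $z$ is $|z-x|/|z-x'|$. By density we can choose cuts with the given labels, and with axes different from that of $\beta$, in a short interval after $x$. The image under $M$ of this interval and of the endpoints of these axes is a bounded configuration.

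Some loxodromic element with fixed points $x,x'$ preserves the oriented page. In the coordinate $M$ it is linear, so its powers give similar configurations at a geometric progression of scales. Up to $\Gamma$ there are finitely many choices of the oriented page, of $\beta$, and of the labels. So finitely many shapes and ratios suffice. Choose the copy of Euclidean diameter comparable to $\varepsilon r/|\beta|$, where $\varepsilon$ is a small constant. On the disk of radius $1/2$ about $0$ the map $M^{-1}$ multiplies distances by a factor comparable to $|\beta|$. The claim follows.
\end{proof}

\section{Replacement systems}

\subsection{Combinatorial definitions}
A \textit{chain} of type $t$ is a finite plane graph with two terminals, defined recursively. It is a concatenation
$$\epsilon_0B_1\epsilon_1\cdots B_m\epsilon_m,\qquad m\geq0,$$
of edges $\epsilon_i$ of type $t$ and of \textit{links} $B_i$. A link is either a single vertex, with label $\bullet$, or it has a label $(s_1,\dots,s_{k-1})\in L(t)$ and consists of chains of types $s_1,\dots,s_{k-1}$ joined in parallel from left to right. By the links of a chain we mean only $B_1,\dots,B_m$. Rotating a chain $A$ by a half-turn gives a chain $\bar A$ of type $\bar t$. A chain is \textit{realized} in a tile of the same type by subdividing the tile with \ref{D1} and \ref{D2} at cuts that have the prescribed labels.

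A finite subtree $T_0\subset T$ is \textit{saturated} if it contains all pages adjacent to its bindings. Cut the pages of such a subtree at the bindings of $T_0$ and possibly at finitely many marked points, so that each page is cut at a binding or at two marked points. The tiles between consecutive cuts cover $\Lambda$ and meet only at terminals. We record this \textit{decomposition} by a plane graph without loops that has one edge for each tile.

A \textit{replacement system} for $\Lambda$ consists of the following data.
\begin{itemize}
\item The graph $G_0$ of a decomposition, with an orientation of each edge.
\item For each edge $\tau$ of $G_0$, a chain $C(\tau)$ of the same type. Replacing every $\tau$ by $C(\tau)$ gives a plane graph $G_1$.
\item A graph map $\phi\colon G_1\to G_0$ that preserves the types of oriented edges and sends counterclockwise consecutive edges at each vertex to counterclockwise consecutive edges. A vertex is \textit{critical} if $\phi$ is not injective on its edges.
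\end{itemize}
We obtain $G_{n+1}$ from $G_n$ by replacing each edge $\epsilon$ by a copy of $C(\phi^{\circ n}(\epsilon))$. Then $\phi$ extends to a map $G_{n+1}\to G_n$ with no new critical vertices. Let $C^n(\tau)$ be the chain in $G_n$ that comes from $\tau$. We require in addition:
\begin{enumerate}[label=\normalfont(E)]
\item\label{E} There is $n_0$ such that, for each edge $\tau$ of $G_0$ of type $t$, every label in $L(t)$ occurs among the links of $C^{n_0}(\tau)$.
\end{enumerate}

A \textit{realization} of the system is a hierarchy on $\Lambda$, with diameters tending to $0$, that is obtained from the initial decomposition by successively realizing the chains. Its tiles of level $n$ correspond to the edges of $G_n$. Each point of $\Lambda$ is the intersection of a nested sequence of tiles, and the sequence is unique unless the point is a vertex. Hence $\phi$ induces a continuous map $F\colon\Lambda\to\Lambda$, the \textit{shift}. It maps each tile of level $n+1$ homeomorphically onto a tile of level $n$.

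\subsection{Realization with bounded geometry}
We come to the main step.

\begin{proposition}\label{prop:realization}
Every replacement system for $\Lambda$ has a regular realization.
\end{proposition}

Two difficulties arise. Large jumps must be used without delay, whatever their labels are. Also, the tiles at a vertex lie in different pages, yet they must shrink at the same rate.

\begin{proof}
We first construct the levels divisible by a large integer $N$.

\smallskip\noindent\textbf{Step 1: Constants.}
There is $\ell$, independent of $N$, with the following property:
\begin{equation}\label{eq:window}
\text{any $\ell$ consecutive links of a chain of type $t$ in $C^N(\tau)$ carry all labels in $L(t)$.}
\end{equation}
This refers to $C^N(\tau)$ itself and to all chains nested in its links. Indeed, each such chain arises from one of finitely many chains by some number $j$ of replacements. If $j<n_0$, it has a bounded number of links. Otherwise it is a concatenation of chains $C^{n_0}(\tau')$ and their reverses, separated by single links, and \ref{E} applies.

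Let $c_0$ be given by Lemma \ref{lemma:cuts} \ref{cuts:insert} for this $\ell$. By Lemma \ref{lemma:turning} there is $C_0\geq1$ such that
\begin{equation}\label{eq:diam}
\diam\tau_e[x,y]\leq C_0|x-y|
\end{equation}
whenever $\tau_e[x,y]$ lies in a tile of level $0$, because $\tau_e[y,x]$ then contains another tile of level $0$.

Call a tile of $e$ \textit{$(\rho,\kappa)$-good} if the cuts at its ends have size at least $\kappa\rho$ and all jumps of $e$ in its interior have size at most $\rho$. Put $\kappa_0=1/C_0$. Fix $\kappa\leq c_0\kappa_0$ so small that the tiles of level $0$ are $(2,\kappa)$-good. By Lemma \ref{lemma:cuts} and \eqref{eq:diam}, a $(\rho,\kappa)$-good tile $\tau$ with terminals $x,y$ satisfies
\begin{equation}\label{eq:scale}
\delta\kappa\rho\leq|x-y|\leq\diam\tau\leq C_0\rho/\delta.
\end{equation}
We will assign to each tile a \textit{scale} $\rho$ for which it is $(\rho,\kappa)$-good. The tiles of level $0$ get scale $2$. We use two operations.

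\textit{Splitting.} Let $\kappa\leq\kappa'\leq1$. The largest interior jump of a $(\rho,\kappa')$-good tile has size $s\in[\delta^2\kappa\rho,\rho]$. The two tiles on either side of this jump are $(s,\kappa')$-good.

\textit{Insertion.} In a $(\rho,\kappa_0)$-good tile apply Lemma \ref{lemma:cuts} \ref{cuts:insert} at the initial cut with $r=\kappa_0\rho$. The terminals are at distance at least $\delta r$, so the new cuts lie in the interior. Thus we can insert any sequence of at most $2\ell$ labels, and the resulting tiles of the page are $(\rho,\kappa)$-good.

Fix $\lambda>(\delta^2\kappa)^{-2}$. Splitting twice shows that a $(\rho,\kappa)$-good tile has at least two interior jumps of size greater than $\rho/\lambda$. By \eqref{eq:scale} and Lemma \ref{lemma:cuts} \ref{cuts:separation}, the number of such jumps is at most a constant $Q$. Using \ref{E}, choose $N$ so that every $C^N(\tau)$ has at least $Q\ell$ links.

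\smallskip\noindent\textbf{Step 2: Subdivision.}
Consider a tile of scale $\rho$ in which we have to realize a chain $C^N(\tau)$ with $m$ links. Put $q=\lfloor m/\ell\rfloor\geq Q$. Cut the tile at all interior jumps of its page that have size greater than $\rho/\lambda$. Since $\lambda\geq1/\kappa$, we get at least three $(\rho/\lambda,\kappa_0)$-good tiles. Apply splitting to tiles other than the first and the last until exactly $q$ jumps have been chosen.

Group the first $q\ell$ links into $q$ consecutive blocks of length $\ell$. By \eqref{eq:window} we can match the $i$-th chosen jump with a link of the same label in the $i$-th block. At most $2\ell$ links remain to be placed in each of the $q+1$ tiles, and we place them by insertion. Now all $m$ links correspond to cuts with the correct labels, and each tile between them has a scale. Moreover,
\begin{equation}\label{eq:rate}
\text{the first and the last tile have scale exactly $\rho/\lambda$.}
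\end{equation}

It remains to realize the nested chains. Let $\beta$ be one of the jumps just used. By \eqref{eq:diam}, the tiles given by \ref{D2} in its gap are $(C_0|\beta|,\kappa_0)$-good. To realize a chain with $m'$ links in such a tile, apply splitting $\lfloor m'/\ell\rfloor$ times, and then match and insert as above. Continue recursively. The whole procedure uses a bounded number of operations. So all new scales lie in $[\rho/A,A\rho]$ for a constant $A$, while $\kappa$ is unchanged. Therefore the construction can be repeated indefinitely.

\smallskip\noindent\textbf{Step 3: Regularity.}
Condition \ref{R1} is \eqref{eq:diam}. By \eqref{eq:scale}, diameters are comparable to scales. When a vertex first appears, its tiles either have level $0$ or come from a single tile, so their scales differ by a factor of at most $A^2$. By \eqref{eq:rate} these ratios never change afterwards. This proves \ref{R2}.

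Let $\tau$ be a tile of diameter $d$. If a descendant of $\tau$ has diameter at least $d/2$, then its terminals belong to cuts of size at least $cd$. By Lemma \ref{lemma:cuts} \ref{cuts:separation} there is a bounded number of such points in $\tau$. The tiles of a nested sequence have distinct pairs of terminals. So the diameter is halved after a bounded number of steps, which gives \ref{R3}.

Finally, to an edge of an intermediate graph $G_n$ we assign the union of the tiles of its descendants. It satisfies \eqref{eq:diam}, and it lies between two constructed tiles whose levels differ by $N$. Hence the full hierarchy is regular.
\end{proof}

\subsection{From the shift to a rational map}
Fix a realization. A component is a \textit{face of level $n$} if it is a side of a tile of level $n$. By Lemma \ref{lemma:planar}, the components at a vertex are those between consecutive edges, and they are distinct. So the boundary of a face $U$ is divided into consecutive arcs $\tau\cap\partial U$, one for each tile $\tau$ having $U$ as a side. Any other component has its boundary in a single tile of level $n$, and we say that the tile \textit{encloses} it. Since tiles shrink, each component $U$ is a face from some level $n(U)$ on.

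The arcs are determined by the plane graphs $G_n$, and $\phi$ respects cyclic orders. Hence $F$ maps consecutive arcs homeomorphically onto consecutive arcs. So $F$ restricts to an orientation-preserving covering, of some degree $d_U$, from $\partial U$ onto the boundary of a component that we denote by $F(U)$. We have $d_U=1$ unless $U$ is a face of level $1$, and every component is eventually mapped to a face of level $0$.

\begin{proposition}\label{prop:straightening}
Let $F$ be the shift of a regular realization. There are a quasiconformal map $\Phi$ of $\widehat\C$ and a post-critically finite rational map $g$ such that $J(g)=\Phi(\Lambda)$ and $g\circ\Phi=\Phi\circ F$ on $\Lambda$. The critical points of $g$ in $J(g)$ correspond to critical vertices. Each $\Phi(U)$ has a center, which $g$ maps to the center of $\Phi(F(U))$ with local degree $d_U$, and it contains no other critical point.
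\end{proposition}
\begin{proof}
The arcs of levels $n\geq n(U)$ form a hierarchy on $\partial U$. By \ref{R1} each arc has diameter comparable to that of its tile. The number of arcs of level $n(U)$ is bounded, since either $n(U)=0$ or they come from a single chain $C(\tau)$. So these hierarchies are uniformly regular.

Suppose that $U$ is periodic. By \ref{E}, the number of arcs in any interval of $\partial U$ tends to infinity with the level. Hence the return map on $\partial U$ has degree $D\geq2$, and there is no interval on which all its iterates are injective. So it is topologically conjugate to $z^D$. Lifting one such conjugacy for each cycle, we get orientation-preserving homeomorphisms $\theta_U\colon\mathbb S^1\to\partial U$ for all components $U$, with
\begin{equation}\label{eq:bottcher}
F(\theta_U(z))=\theta_{F(U)}(\omega_Uz^{d_U}),\qquad\omega_U\in\mathbb S^1.
\end{equation}
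In the coordinate $\theta_U$, the length of an arc of level $n$ is the length of one of the finitely many arcs of level $0$ divided by $\deg(F^{\circ n}|_{\partial U})$. So all arcs of one level have comparable lengths. Their number is at least $2$, grows by a bounded factor at each level, and at least doubles every $n_0$ levels. Thus they form uniformly regular hierarchies on $\mathbb S^1$. By Lemma \ref{lemma:hierarchy} the maps $\theta_U$ are uniformly quasisymmetric, so they extend to uniformly quasiconformal maps $\theta_U\colon\D\to U$.

Define $F$ on each $U$ by \eqref{eq:bottcher}. The diameters of the components tend to $0$ and $U\mapsto F(U)$ is finite-to-one, so $F$ is continuous on $\widehat\C$.

Let $x_0\in\Lambda$ be a point that is not a critical vertex. For large $n$, $F$ maps the union $S$ of the tiles of level $n$ at $x_0$ homeomorphically onto the union of the tiles of level $n-1$ at $F(x_0)$, and it respects all subdivisions. Hence $m(F(x),F(y))=m(x,y)-1$ near $x_0$. By Lemma \ref{lemma:hierarchy}, $F|_\Lambda$ is quasisymmetric near $x_0$. The components enclosed by the tiles of $S$ are mapped bijectively and homeomorphically to those enclosed by the image tiles. The sides of the tiles of $S$ are mapped bijectively to the sides of the image tiles, and $F$ is injective near $x_0$ on each of them. So $F$ is a local homeomorphism at $x_0$. By Lemma \ref{lemma:gluing} it is quasiconformal near $x_0$.

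By the measurable Riemann mapping theorem there is a quasiconformal map $\Phi$ such that every $\Phi\circ\theta_U$ is conformal. The continuous map $g=\Phi\circ F\circ\Phi^{-1}$ is locally quasiconformal off a finite set and holomorphic off the null set $\Phi(\Lambda)$. So it is rational. By \eqref{eq:bottcher} all points outside $\Phi(\Lambda)$ are attracted to superattracting cycles of the centers $\Phi(\theta_U(0))$. Since $\Phi(\Lambda)$ is compact, invariant, and nowhere dense, it is the Julia set. The critical points are centers or images of vertices of $G_1$, so their orbits are finite.
\end{proof}

\section{Rational dynamics on book limit sets}\label{section:dynamics}

In this section $f$ is an arbitrary rational map, $h$ is an orientation-preserving homeomorphism of $\widehat\C$ with $h(J(f))=\Lambda$, and $F_0=h\circ f\circ h^{-1}$. By Sullivan's theorems every component is pre-periodic and only finitely many are periodic; see \cite{Milnor}.

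\subsection{Obstruction from alternating rays}

\begin{lemma}\label{lemma:types}
The map $F_0$ sends edges of $\mathcal K$ to edges and preserves types. A binding that is primitive or contains no critical point is mapped onto a binding, and its polygon is mapped isomorphically.
\end{lemma}
\begin{proof}
Let $F_0$ have local degree $j$ at $x\in\Lambda$. Since the components are Jordan regions, the cyclic sequence of components at $x$ wraps exactly $j$ times around the one at $F_0(x)$.

Let $e=(U,V)$ be an oriented page. Applying this at a non-critical point of the page gives $F_0(U)\neq F_0(V)$. It also shows that $F_0$ is a local homeomorphism there from $\partial U\cap\partial V$ to $\partial F_0(U)\cap\partial F_0(V)$. So $F_0(e)$ is an edge.

Now let $x$ belong to a binding $b$ of degree $k$. Then $k/j\geq2$. If $k/j=2$, the boundary of the polygon of $b$ is folded onto an edge. If $k/j\geq3$, then $F_0(x)$ lies in a binding $b'$ and the polygon of $b$ wraps $j$ times around that of $b'$. In particular, $j$ is the same at both points of $b$. If $j=1$, both points are mapped into $b'$. Their images are distinct because their cyclic orders are opposite.

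It remains to prove that types are preserved, since then $j=1$ for primitive bindings. Let $\approx$ be the smallest equivalence relation on types for which the types of $e$ and $F_0(e)$ are always equivalent. It is compatible with reversal. Every label at $e$ occurs at a binding without critical points. By density, every label at $F_0(e)$ occurs at the image of such a binding of $e$. Hence $t\approx t'$ implies that $L(t)$ and $L(t')$ agree modulo $\approx$.

Let $e,e'$ have equivalent types. At both edges each class of labels occurs countably infinitely often. So we can match the polygons at $e$ with those at $e'$ so that corresponding edges have equivalent types. Repeat this for the remaining polygons at each newly matched pair of edges. Since $\mathcal K$ is a tree of polygons, we obtain an automorphism that takes $e$ to $e'$. Thus $\approx$ is equality.
\end{proof}

\begin{proposition}\label{prop:necessity}
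The tree $T$ has no alternating ray all of whose bindings are primitive. If $f$ is hyperbolic, then $T$ has no alternating ray.
\end{proposition}
\begin{proof}
There is at least one periodic edge in $\mathcal K$, and there are only finitely many. Let $e$ be an oriented edge of period $p$ and let $b$ be a binding at $e$, which we assume to be primitive unless $f$ is hyperbolic. By Lemma \ref{lemma:types}, all $F_0^{\circ pn}(b)$ are bindings at $e$ with the same label. For large $n$ all vertices of their polygons are periodic. So the label of $b$ is carried at $e$ by a polygon whose edges are all periodic.

Suppose that $P_0,b_0,P_1,\dots$ is a ray as in the statement, and orient its pages. The orbit of $P_0$ contains a periodic page $P_0'$ of the same type. Given a periodic page $P_i'$ of the type of $P_i$, choose a polygon $b_i'$ at $P_i'$ with periodic edges and with the label that $b_i$ has at $P_i$. Let $P_{i+1}'$ be the edge of $b_i'$ that corresponds to $P_{i+1}$. The polygons $b_{i-1}'$ and $b_i'$ have different labels at $P_i'$, so they are distinct. Thus $P_0',b_0',P_1',\dots$ is a ray in $T$. It contains infinitely many periodic pages, a contradiction.
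\end{proof}

\subsection{The replacement system of a hyperbolic map}

\begin{proposition}\label{prop:extraction}
If $f$ is hyperbolic, then $F_0|_\Lambda$ is the shift of a realization of a replacement system without critical vertices.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:types}, $F_0$ induces a finite-to-one simplicial map of $T$ that is locally injective at bindings. If it is not locally injective at a page, then both sides of the page contain critical points. So there are finitely many such pages, and we call their images \textit{critical values}. All vertices of $T$ are pre-periodic and finitely many are periodic. Take a finite subtree containing a binding, the periodic vertices, and the critical values. Add its forward images and then all pages adjacent to its bindings. We get a finite saturated subtree $T_0$ with $F_0(T_0)\subset T_0$.

Let $T_n$ be the $n$-th preimage of $T_0$ in $T$. These finite sets increase and exhaust $T$. They are connected, by induction. Indeed, if a geodesic between two vertices of $T_{n+1}$ left $T_{n+1}$, its image would backtrack outside $T_n$, where there are no critical values. They are also saturated, so they define decompositions of $\Lambda$. The tiles of level $n$, with terminals removed, are the connected parts of $\Lambda\setminus V_n$, where $V_n$ is the union of the bindings of $T_n$.

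We have $F_0^{-1}(V_n)=V_{n+1}$. So $F_0$ maps each tile of level $n+1$ onto a tile of level $n$, and it is a covering off the terminals. Each of the two terminals of the image has exactly one preimage in the tile, and $F_0$ is locally injective on $\Lambda$. Hence the covering has degree one. The graphs of the decompositions of levels $0$ and $1$ now provide $G_0$, the chains $C(\tau)$, and $\phi$. The graph of level $n$ is $G_n$, by pulling back. Condition \ref{E} holds because the trees $T_n$ exhaust $T$.

By Lemma \ref{lemma:cuts} \ref{cuts:separation}, only finitely many bindings have size greater than a given $\varepsilon$, and they lie in $T_n$ for large $n$. By Lemma \ref{lemma:cuts} \ref{cuts:jump} and \eqref{eq:diam}, the diameters of the tiles tend to $0$.
\end{proof}

\section{Rigid pieces}

We now allow $\Lambda$ to have rigid pieces. A \textit{symmetry} is a quasiconformal homeomorphism of $\widehat\C$ that preserves $\Lambda$. Symmetries permute the rigid pieces. Let $R$ be a rigid piece and $\Gamma_R$ be its stabilizer. The next lemma is known; see \cite[\S 6]{HLec}.

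\begin{lemma}\label{lemma:global}
The restrictions to $R$ of the symmetries preserving $R$ form a group that contains $\Gamma_R$ with finite index. Two symmetries that agree on a non-empty open subset of $R$ agree on $R$.
\end{lemma}
\begin{proof}
We indicate the results from which this follows. The group $\Gamma_R$ is the fundamental group of an acylindrical pared manifold whose paring corresponds to the adjacent bindings. By \cite[Corollary 4.3]{McMullen} it is isomorphic to a geometrically finite group $\Gamma'$ whose limit set $S$ is a Schottky set of area zero with infinitely many disks. The natural map $R\to S$ collapses exactly the bindings.

A symmetry preserving $R$ permutes these bindings. So it induces a quasi-isometry of $\Gamma_R$ that coarsely permutes the peripheral cosets. Such a quasi-isometry extends to the cusped space and induces a quasisymmetric map of $S$; see \cite{Groff} and \cite[\S 3]{HLec}. This map is conformal or anti-conformal by \cite[Theorem 1.1]{BKM}, which gives the second claim. The group of such automorphisms of $S$ is discrete and has the same limit set as $\Gamma'$, so it contains $\Gamma'$ with finite index.
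\end{proof}

Only finitely many rigid pieces have diameter above a given positive bound. Hence Lemma \ref{lemma:global} implies that
\begin{equation}\label{eq:finite}
\text{a compact family of symmetries has finitely many restrictions to $R$.}
\end{equation}

\begin{proposition}\label{prop:local}
Let $\xi$ be a quasiconformal embedding of a neighborhood $W$ of $y\in R$ with $\xi^{-1}(\Lambda)=\Lambda\cap W$. Then $\xi$ agrees with a symmetry on a neighborhood of $y$ in $R$.
\end{proposition}
\begin{proof}
Let $\xi$ be $K$-quasiconformal. Fix a closed disk $B\subset W$ centered at $y$, and let $o$ be the center of the ball model of $\mathbb H^3$. For $h\in\Gamma_R$ let $\varepsilon(h)$ be the Euclidean distance from $h(o)$ to $B$. All limits below are taken as $\varepsilon(h)\to0$.

The map $\xi\circ h$ is defined outside a disk $D_h$ whose radius tends to $0$. Fix four points of $\Lambda$. Three of them have definite distance from $D_h$. Choose $\gamma_h\in\Gamma$ so that $\xi_h=\gamma_h\circ\xi\circ h$ maps these three points to a uniformly separated triple. Any sequence of the maps $\xi_h$ has a subsequence that converges locally uniformly, off one point, to a $K$-quasiconformal symmetry. The limits lie in a compact family. So we can choose $\psi_h$ in this family, and enlarge $D_h$, so that
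$$\diam D_h\to0\quad\text{and}\quad\sup_{\widehat\C\setminus D_h}|\xi_h-\psi_h|\to0.$$
Put $\Psi_h=\gamma_h^{-1}\circ\psi_h\circ h^{-1}$.

Let $s$ belong to a finite symmetric generating set of $\Gamma_R$. We have $\xi_{hs}=\gamma_{hs}\gamma_h^{-1}\circ\xi_h\circ s$. So $\gamma_{hs}\gamma_h^{-1}$ maps some uniformly separated triple to another, and it ranges over a finite set. Therefore the symmetries $\psi_{hs}$ and $\gamma_{hs}\gamma_h^{-1}\circ\psi_h\circ s$ lie in a fixed compact family. Their distance tends to $0$ outside two shrinking disks. Since $R$ is perfect, \eqref{eq:finite} shows that they eventually agree on $R$. In other words, there is $\varepsilon_0>0$ such that $\Psi_{hs}=\Psi_h$ on $R$ whenever $\varepsilon(h)<\varepsilon_0$.

Choose $h_0$ far along a geodesic ray to $y$ in the Cayley graph of $\Gamma_R$, and let $\Psi=\Psi_{h_0}$. By quasiconvexity, each $z\in R\cap B$ close enough to $y$ is the limit of a path $h_0,h_1,\dots$ in the Cayley graph with $\varepsilon(h_n)<\varepsilon_0$ for all $n$. Thus $\Psi_{h_n}=\Psi$ on $R$. After passing to a subsequence, there is a closed disk $B'$ centered at a point $w\in R$ on which $h_n\to z$ uniformly, and on which $\xi_{h_n}$ and $\psi_{h_n}$ converge to the same embedding. Then $\psi_{h_n}(w)\in\xi_{h_n}(B')$ for large $n$, that is, $\Psi(h_n(w))\in\xi(h_n(B'))$. In the limit we get $\Psi(z)=\xi(z)$.
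\end{proof}

\section{Proofs of main results}\label{section:proofs}

\begin{proof}[Proof of Theorem \ref{theorem:universality}]
Let $f$ be the hyperbolic map and take the replacement system of Proposition \ref{prop:extraction}. By Proposition \ref{prop:realization} it has a second realization that is regular, with shift $F$. Matching the tiles of the two realizations gives a homeomorphism $\chi\colon\Lambda\to J(f)$ that conjugates $F$ to $f$. It maps the oriented boundaries of the components bijectively to those of the Fatou components.

Let $g$ and $\Phi$ be given by Proposition \ref{prop:straightening}. There are no critical vertices, so $g$ is hyperbolic. A topological conjugacy between two hyperbolic rational maps on their connected Julia sets is quasisymmetric \cite[\S 2.8]{HP}. Hence $\chi\circ\Phi^{-1}$ is quasisymmetric, and so is $\chi$. It follows that the Fatou components of $f$ are uniform quasidisks and that $\chi$ extends to the components with uniformly bounded dilatation. The extension is a homeomorphism of $\widehat\C$, since diameters tend to $0$ on both sides. It is quasiconformal by Lemma \ref{lemma:gluing}.
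\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:classification}]
By Proposition \ref{prop:necessity} the conditions are necessary, even for topological equivalence. For sufficiency we construct a replacement system. In case \ref{class:hyp} call every label \textit{basic}. In case \ref{class:all} use this term for the labels of primitive bindings.

Start with any page. Add one adjacent binding for each basic label at that page, and add all pages adjacent to these bindings. At each new page add one binding for each basic label that is not yet represented there, and continue. All paths from the initial page alternate. By the hypothesis and K\"onig's lemma we obtain a finite saturated subtree $T_0$, and every basic label is represented at each of its pages. Let $G_0$ be the graph of the associated decomposition, where in case \ref{class:all} we also cut each page of $T_0$ at two marked points.

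Orient a page of $T_0$ and let $t$ be its type. Let $\beta_1,\dots,\beta_m$ be its cuts in cyclic order, and let $\tau_i$ be the edge from $\beta_i$ to $\beta_{i+1}$. Let $B_i$ be the link formed by the part of $G_0$ in the gap of $\beta_i$, or a single vertex if $\beta_i$ is a marked point. The rest of $G_0$, cut open at $\beta_i$, is the chain
$$A_i=\tau_iB_{i+1}\tau_{i+1}\cdots B_{i-1}\tau_{i-1}.$$

\smallskip\noindent\textbf{Case \ref{class:hyp}.}
Put $C(\tau_i)=A_iB_i\tau_i$, and let $\phi$ send each edge to the edge of which it is a copy. Then $\phi$ is a bijection preserving the cyclic order at every vertex, and \ref{E} holds with $n_0=1$. The chain $C(\tau_i)$ begins and ends with a copy of $\tau_i$, so each face of $G_0$ is mapped to itself. The other faces of $G_1$ lie inside copies of the links $B_j$ and are mapped with degree one. Propositions \ref{prop:realization} and \ref{prop:straightening} give a rational map that fixes all its critical points and whose Julia set is quasiconformally equivalent to $\Lambda$.

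\smallskip\noindent\textbf{Case \ref{class:all}.}
A label in $L(t)$ that is not basic has the form
$$(u,\bar t,u,\bar t,\dots,\bar t,u),$$
where either $u$ is a basic label in $L(t)$ or $u=(t)$. The first case corresponds to wrapping and the second to folding. Let $D\geq1$ be at least the number of such labels. Start with the chain $(A_iB_i)^D\tau_i$, which has $D$ copies of each $B_j$ among its links. For each non-basic label we modify a different link, as follows.
\begin{itemize}
\item If $u$ is the label of $\beta_j$, replace a copy of $B_j$ by $B_j,\bar A_j,B_j,\dots,\bar A_j,B_j$ joined in parallel.
\item If $u=(t)$, take a marked point $\beta_j$ and replace a copy of $B_j$ by $A_j,\bar A_j,A_j,\dots,\bar A_j,A_j$ joined in parallel.
\end{itemize}
The number of terms is chosen so that the new link has the required label. Let $C(\tau_i)$ be the resulting chain, and let $\phi$ again send copies to originals. At each end of a modified link, the edges wrap in cyclic order around the edges at the corresponding point of $\beta_j$, once for each occurrence of $u$. At all other vertices $\phi$ is a bijection preserving the cyclic order. Condition \ref{E} holds with $n_0=1$. Propositions \ref{prop:realization} and \ref{prop:straightening} complete the proof.
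\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:halley}]
The JSJ tree of $\Gamma$ is the Bass--Serre tree of the given amalgam. It has no rigid pieces and all its bindings have degree $n$. So there is one type and one label. In the preceding proof, $T_0$ consists of one binding and its $n$ pages, and $G_0$ consists of $n$ parallel edges. Each edge $\tau$ is replaced by a copy of $\tau$, then the other $n-1$ edges in parallel, and then another copy of $\tau$. Each face of $G_0$ has two edges in $G_0$ and six in $G_1$.

Hence $\Lambda$ is quasiconformally equivalent to the Julia set of a rational map $g$ with exactly $n$ critical points $c_1,\dots,c_n$, each fixed and of local degree $3$. It remains to identify $g$. Its degree is $n+1$ by the Riemann--Hurwitz formula. So it has two more fixed points, both repelling, and we place them at $0$ and $\infty$. Let $p(z)=\prod(z-c_i)$. Comparing poles and residues gives
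$$\frac{1}{z-g(z)}=\frac{\alpha}{z}+\frac{p'(z)}{p(z)}$$
for some $\alpha\in\C$. Since $g''(c_i)=0$, the Laurent series of the left side at $c_i$ has no constant term. This says that $zp''+2\alpha p'$ vanishes at $c_i$. This polynomial has degree less than $n$, so it vanishes identically. Therefore $\alpha=-(n-1)/2$ and $p'(z)=nz^{n-1}$. After rescaling we have $p(z)=z^n-1$, and solving for $g$ gives $g=H_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:rigid}]
Let $F$ be a quasiconformal conjugate of a rational map, with Julia set $\Lambda$. Let $\mathcal Y$ be the family of non-degenerate connected components of rigid pieces. These are the limit sets of the one-ended free factors of the groups $\Gamma_R$. We must show that $\mathcal Y=\emptyset$, so suppose otherwise.

By Section \ref{section:jsj}, each $Y\in\mathcal Y$ is a locally connected continuum without cut points and with finite valencies. Two members of $\mathcal Y$ share at most two points, and each point lies in finitely many members. There are finitely many $\Gamma$-orbits of members and their stabilizers are quasiconvex, so only finitely many members have diameter above a given positive bound. By Proposition \ref{prop:local} and Lemma \ref{lemma:global}, $F$ agrees with a single symmetry on every connected subset of a rigid piece that avoids the critical points.

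We claim that no member of $\mathcal Y$ contains a critical point. Let $\nu(x)$ be the total number of ends of the spaces $Y\setminus\{x\}$ with $x\in Y\in\mathcal Y$. It is finite and invariant under symmetries. Suppose that $F$ has local degree $j\geq2$ at $c\in Y$. On a connected neighborhood of each end at $c$, the map $F$ agrees with a symmetry, and this symmetry takes $c$ to $F(c)$. Hence $\nu(c)=\nu(F(c))>0$.

Represent each end at $F(c)$ by a short arc. Each of these arcs has $j$ lifts ending at $c$. By Proposition \ref{prop:local}, applied to local inverses of $F$, a lift is locally contained in members of $\mathcal Y$ away from $c$. So it lies in a single member and represents an end at $c$. Suppose that two lifts represent the same end. Since $F$ agrees with a symmetry there, they are lifts of the same arc, and they coincide by injectivity. Thus $\nu(c)\geq j\,\nu(F(c))$, a contradiction. This proves the claim.

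It follows that $F$ agrees with a symmetry on each $Y\in\mathcal Y$, so it maps $Y$ homeomorphically onto a member of $\mathcal Y$. Suppose that the sets $F^{\circ n}(Y)$ are pairwise distinct. Then their diameters tend to $0$. Take a Jordan curve in $Y$ and let $D_n$ be the small disk bounded by its $n$-th image. Since $F$ is open and uniformly continuous, $F(D_n)=D_{n+1}$ for large $n$. So $D_n$ is a wandering Fatou component, contrary to Sullivan's theorem.

Hence some $Y\in\mathcal Y$ is periodic. Its return map is the restriction of a symmetry that preserves the rigid piece containing $Y$. By Lemma \ref{lemma:global}, an iterate of $F$ agrees on $Y$ with some $\gamma\in\Gamma$. This iterate has finitely many fixed points, so $\gamma$ is loxodromic. We obtain an orbit in the Julia set that converges to a fixed point without landing on it. This is impossible at a repelling point. An orbit of this kind at a parabolic point lies in the Fatou set \cite[\S 10]{Milnor}, and at an irrationally indifferent point there is no such orbit by a theorem of P\'erez-Marco \cite{PM}. This contradiction shows that $\mathcal Y=\emptyset$. So every rigid piece $R$ is a Cantor set, $\Gamma_R$ is free, and the corresponding piece of the manifold is a handlebody.
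\end{proof}

\end{document}
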